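\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
Garver and Serhiyenko proved that a string module supported on the square of a band never lies on a maximal green sequence of a string algebra. We give a short proof, which tests the sequence against a single band module. As in their work, it follows that domestic string algebras have finitely many maximal green sequences. We also recover their existence results and extend one of them to all gentle algebras.
\end{abstract}

\title{Maximal Green Sequences and Squares of Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
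\maketitle

\section{Introduction}

A maximal green sequence of a finite dimensional algebra $\Lambda$ is a maximal chain of torsion classes that has finite length \cite{BST}. The notion goes back to Keller's work on quiver mutation and quantum dilogarithm identities \cite{Keller}. By results of Igusa \cite{Igusa} and Demonet \cite{KD}, such a chain can be recorded as a sequence of bricks. For a given algebra one would like to decide two things:
\begin{enumerate}
\item whether the set of its maximal green sequences is nonempty;
\item whether this set is finite.
\end{enumerate}

Existence is known for acyclic quivers \cite{BDP} and for most quivers of finite mutation type \cite{Mills}. Finiteness is known for quivers in the mutation class of a Dynkin or an extended Dynkin quiver \cite{BDP,BHIT}. String algebras were treated by Garver and Serhiyenko. Their main theorem \cite[Theorem 4.2]{GS} says that a string module supported on the square of a band cannot lie on a maximal green sequence. Their proof first excludes band modules using $\tau$-tilting theory. It then determines, by a long case analysis, when bricks remain bricks after strings are shortened or lengthened along a band, and uses this to produce infinitely many terms of the sequence.

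Our aim is to give a short proof of this theorem, for all string algebras and all bands. This is Theorem~\ref{thm:main}, which excludes band modules by the same argument. Finiteness for domestic string algebras follows in Corollary~\ref{cor:domestic}. Independently of Theorem~\ref{thm:main}, we reprove the existence results of \cite{GS}, and in Theorem~\ref{thm:gentle} we show that every gentle algebra admits a maximal green sequence. This is proved in \cite{GS} for domestic gentle algebras, and the general case is left there as a question.

The idea is as follows. Suppose that a term $M_i$ of a maximal green sequence $M_1,\dots,M_m$ is supported on $w^2$, and take a band module $B$ of $w$ that is not a term. Then $B$ has a submodule $M_a$ and a quotient $M_b$ with $a\le b$. If $w$ is chosen as short as possible, these are string modules, and they are too small to distinguish $B$ from $M_i$. So there are nonzero maps $M_a\to M_i$ and $M_i\to M_b$, which force $a=i=b$, although $M_i$ is larger than $B$. The modules $M_a$ and $M_b$ are the two ends of the Harder--Narasimhan filtration of $B$. Such filtrations are well known for maximal green sequences; see Treffinger \cite[Section 6]{Treffinger} and Gorsky--Williams \cite{GW}. Our contribution is to apply them to $B$. Varying the parameter of a band module is a device that already appears in \cite[Lemma 3.1]{GS}.

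Section~\ref{sec:prelim} fixes notation and recalls the standard facts that we need. Section~\ref{sec:bricks} contains the two lemmas behind Theorem~\ref{thm:main}, and a third one for the applications. The theorem and the applications are proved in Section~\ref{sec:mgs}. No result of \cite{GS} is used, and references to that paper follow the numbering of its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal green sequences}
Throughout, $K$ is an algebraically closed field, $\Lambda=KQ/I$ is a finite dimensional algebra with $I$ admissible, and modules are finite dimensional. The simple module at a vertex $a$ is $S(a)$. A \emph{brick} is a nonzero module all of whose nonzero endomorphisms are invertible.

A sequence of bricks $M_1,\dots,M_m$ is \emph{weakly forward hom-orthogonal} (\emph{weakly FHO}) if
\begin{equation}\label{eq:fho}
\Hom(M_i,M_j)\neq 0\quad\Longrightarrow\quad j\le i.
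\end{equation}
In particular, its terms are pairwise nonisomorphic. It is a \emph{complete FHO sequence} if no brick can be inserted at any position, the two ends included, without violating \eqref{eq:fho}.

\begin{thm}[{\cite[Theorem A.3]{KD}}]
Labeling covering relations by bricks gives a bijection from finite maximal chains of torsion classes of $\Lambda$ to finite complete FHO sequences, up to isomorphism of their terms.
\end{thm}

As in \cite{GS}, we therefore identify a maximal green sequence with its complete FHO sequence. A module \emph{lies on} the sequence if it is isomorphic to one of the terms.

\subsection{String and band modules}
Assume that $I$ is generated by paths, which we compose from left to right. A \emph{letter} is an arrow $\alpha$ or an inverse arrow $\alpha^{-1}$. A \emph{string} $\gamma$ is a walk in $Q$ in which no letter is followed by its inverse, and which contains neither a path in $I$ nor the inverse of one. Its number of letters is $\ell(\gamma)\ge0$. A \emph{band} is a closed string $w$ of positive length that is not a proper power and whose powers are all strings. Bands are \emph{equivalent} if they differ by rotation and inversion. We write $w^\infty$ for the two-sided infinite word $\cdots www\cdots$. The module of a string $\gamma$ is \emph{supported on $w^2$} if $\gamma$ contains $u^2$ for some band $u$ equivalent to $w$.

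The \emph{diagram} of a string $\gamma$ is a path graph with one edge for each letter. The edge is labeled $\alpha$ and points forward for the letter $\alpha$, and is labeled $\alpha$ and points backward for $\alpha^{-1}$. The nodes are labeled by the vertices that $\gamma$ visits. The diagram of a band is the cycle obtained by identifying the two end nodes. In both cases:
\begin{itemize}
\item[(D)] two edges with the same label never start at the same node or end at the same node.
\end{itemize}

The \emph{string module} $M(\gamma)$ has the nodes of the diagram as a basis. An arrow $\alpha$ moves a node along the $\alpha$-edge starting there, and kills the node if there is no such edge. For $\lambda\in K^*$ and $k\ge1$, the \emph{band module} $M(w,\lambda,k)$ has a copy of $K^k$ at each node of the cycle. One edge acts by the Jordan block $J_k(\lambda)$ and the others by the identity. If $k\geq2$, the nilpotent part of $J_k(\lambda)$ is an endomorphism, so this module is not a brick. We put $M(w,\lambda)=M(w,\lambda,1)$. Then
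\[
\dim M(\gamma)=\ell(\gamma)+1,\qquad \dim M(w,\lambda)=\ell(w).
\]
We call $\gamma$ the \emph{word} of $M(\gamma)$, and $w^\infty$ the \emph{word} of $M(w,\lambda)$.

\subsection{String algebras}
The algebra $\Lambda$ is a \emph{string algebra} if $I$ is generated by paths and
\begin{itemize}
\item[(S1)] at most two arrows start, and at most two arrows end, at each vertex;
\item[(S2)] each arrow $\alpha$ lies in at most one path $\alpha\beta\notin I$ and at most one path $\beta\alpha\notin I$ of length two.
\end{itemize}
It is \emph{domestic} if it has finitely many bands. It is \emph{gentle} if moreover
\begin{itemize}
\item[(G1)] each arrow $\alpha$ lies in at most one path $\alpha\beta\in I$ and at most one path $\beta\alpha\in I$ of length two;
\item[(G2)] $I$ is generated by paths of length two.
\end{itemize}
Gentle algebras are not assumed to be domestic. From now on $\Lambda$ is a string algebra.

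\begin{thm}[\cite{BR,WW}]\label{thm:class}
Every indecomposable $\Lambda$-module is a string module or a band module, and not both. A string module determines its string up to inversion. For a fixed band $w$, the modules $M(w,\lambda)$ with $\lambda\in K^*$ are pairwise nonisomorphic.
\end{thm}

In particular, every brick is of the form $M(\gamma)$ or $M(w,\lambda)$, and so has a word.

Consider an occurrence of a finite string $x$, possibly of length zero, in a word. It is a \emph{submodule substring} if the letter before it is an arrow and the letter after it is an inverse arrow. It is a \emph{quotient substring} if the letter before it is an inverse arrow and the letter after it is an arrow. At an end of the word, the condition on the missing letter is void.

The next statement is part of the classical description of morphisms by Crawley-Boevey \cite{CB} and Krause \cite{Krause}. We include the standard argument for completeness.

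\begin{prop}\label{prop:hom}
Let each of $X$ and $Y$ be of the form $M(\gamma)$ or $M(w,\lambda)$, at least one of them a string module. Then $\Hom(X,Y)\ne0$ if and only if some string is, up to inversion, both a quotient substring of the word of $X$ and a submodule substring of the word of $Y$.
\end{prop}

\begin{proof}
Form a graph $\Delta$ whose nodes are the pairs $(p,q)$ of equally labeled nodes of the diagrams of $X$ and $Y$. It has an edge $(p,q)\to(p',q')$ for each pair of equally labeled edges $p\to p'$ and $q\to q'$. Call $(p,q)$ \emph{bad} if some label occurs on an edge ending at $p$ but on no edge ending at $q$, or on an edge starting at $q$ but on no edge starting at $p$. Let $f_{pq}$ denote the coefficient of $q$ in $f(p)$. By (D), the equations for $f$ to be a morphism say that $f_{pq}=0$ at bad nodes, and that $f_{p'q'}$ is a prescribed nonzero multiple of $f_{pq}$ along each edge of $\Delta$.

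By (D) again, the projections from $\Delta$ to the two diagrams are injective on the edges at each node. One diagram is a path, so each component of $\Delta$ is a path, and it spells a common substring $x$ of the two words, up to inversion. Thus a nonzero morphism exists exactly when some component has no bad node. Such components are the common substrings $x$ whose adjacent edges point away from $x$ in the first word and toward $x$ in the second.
\end{proof}

\section{Properties of bricks}\label{sec:bricks}

The first lemma holds over any finite dimensional algebra. It can be read off from the Harder--Narasimhan filtration by bricks \cite[Section 6]{Treffinger}, but we prove it directly from the definition.

\begin{lem}\label{lem:ends}
Let $M_1,\dots,M_m$ be a maximal green sequence and let $X$ be a nonzero module. Then there are indices $a\le b$ such that $M_a$ is a submodule of $X$ and $M_b$ is a quotient of $X$.
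\end{lem}

\begin{proof}
We first claim that for every module $Y\ne0$ there are $c\le d$ with $\Hom(M_c,Y)\ne0$ and $\Hom(Y,M_d)\neq0$. Let $Z$ be the image of a nonzero endomorphism of $Y$ of least rank. Then $Z$ is a brick, and it is both a submodule and a quotient of $Y$. Let $d$ be the largest index with $\Hom(Z,M_d)\ne0$, or $d=0$ if there is none. Since $Z$ cannot be inserted after the first $d$ terms, we have $\Hom(M_c,Z)\ne0$ for some $1\le c\le d$. The claim follows.

Let $a$ be the smallest index with $\Hom(M_a,X)\ne0$ and $b$ the largest with $\Hom(X,M_b)\ne0$. By the claim, they exist and $a\le b$. Let $Y$ be the image of a nonzero map $M_a\to X$, and take $c\le d$ for $Y$ as in the claim. Then $a\le c$ because $Y\subseteq X$, and $d\le a$ by \eqref{eq:fho} because $Y$ is a quotient of $M_a$. Hence $d=a$, and we get a nonzero composition $M_a\twoheadrightarrow Y\to M_a$. It is invertible, so $M_a\cong Y\subseteq X$. Dually, every nonzero map $X\to M_b$ is surjective.
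\end{proof}

The second lemma is the only place where the square of a band plays a role.

\begin{lem}\label{lem:square}
Let $B=M(w,\lambda)$, let $M$ be a brick whose word contains $w^2$, and let $X$ be a string module with $\dim X<\ell(w)$. Then
\[
\Hom(X,B)\ne0\ \Longrightarrow\ \Hom(X,M)\ne0,\qquad
\Hom(B,X)\ne0\ \Longrightarrow\ \Hom(M,X)\ne0.
\]
\end{lem}

\begin{proof}
Suppose $\Hom(X,B)\ne0$. By Proposition~\ref{prop:hom}, the word $w^\infty$ contains some $\alpha x\beta^{-1}$, where $\alpha,\beta$ are arrows and $x$ is, up to inversion, a quotient substring of the word of $X$. Since $\ell(x)\le\dim X-1\le \ell(w)-2$, the string $\alpha x\beta^{-1}$ has at most $\ell(w)$ letters. It therefore occurs in $w^2$. So $x$ is a submodule substring of the word of $M$, and Proposition~\ref{prop:hom} gives $\Hom(X,M)\ne0$. The second implication is proved in the same way, with $\alpha^{-1}x\beta$ in place of $\alpha x\beta^{-1}$.
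\end{proof}

The rest of this section is needed only for the applications. A string $\alpha\beta^{-1}$ is a \emph{valley} at the common target of the arrows $\alpha\neq\beta$, and a string $\alpha^{-1}\beta$ is a \emph{peak} at their common source. A valley at $a$ in the word of $M$ gives an injection $S(a)\to M$, and a peak at $b$ gives a surjection $M\to S(b)$. The valleys and peaks of a band $w$ are those of $w^\infty$. Every band has both, since $\Lambda$ is finite dimensional.

A \emph{block} for a valley $\alpha\beta^{-1}$ is a string $u=\beta^{-1}\cdots\alpha$ that does not contain $\alpha\beta^{-1}$. Thus two consecutive occurrences of this valley in a string form a substring $\alpha u\beta^{-1}$ with $u$ a block.

\begin{lem}\label{lem:blocks}
\begin{itemize}
\item[(a)] A block $u$ for $\alpha\beta^{-1}$ is a band, and all its valleys and peaks occur in $\alpha u\beta^{-1}$.
\item[(b)] If $\Lambda$ is domestic, then each valley has at most one block.
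\item[(c)] For each $r$, only finitely many strings contain every valley at most $r$ times.
\end{itemize}
\end{lem}

\begin{proof}
Any product of blocks for $\alpha\beta^{-1}$ is a string, since a relation cannot run across a valley. The occurrences of $\alpha\beta^{-1}$ in the product are exactly the junctions between blocks. So if the product is a proper power, its sequence of blocks is a proper power as well. Hence $u$ is a band, and if $v\ne u$ is a second block, then $u^kv$ is a band for every $k\geq1$. This gives (a) and (b), because every two-letter substring of $u^\infty$ occurs in $\alpha u\beta^{-1}$. A string as in (c) consists of a bounded number of paths and inverse paths, and paths outside $I$ have bounded length.
\end{proof}

\section{Maximal green sequences}\label{sec:mgs}

We can now prove the main theorem, which comprises \cite[Lemma 3.1 and Theorem 4.2]{GS}.

\begin{thm}\label{thm:main}
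Let $\Lambda$ be a string algebra. Neither a band module nor a string module supported on the square of a band can lie on a maximal green sequence for $\Lambda$.
\end{thm}

\begin{proof}
Let $M_1,\dots,M_m$ be a maximal green sequence. The word $u^\infty$ of a band module contains $u^2$, so it suffices to show that no term has a word containing the square of a band. Suppose otherwise. Choose a term $M_i$ and a band $w$ such that the word of $M_i$ contains $w^2$ and $\ell(w)$ is as small as possible.

Since $K$ is infinite, there is $\lambda\in K^*$ such that $B=M(w,\lambda)$ does not lie on the sequence. By Lemma~\ref{lem:ends}, $B$ has a submodule $M_a$ and a quotient $M_b$ with $a\le b$. Neither is isomorphic to $B$, so both have dimension less than $\ell(w)$. Both are string modules, since a term $M(u,\mu)$ with $\ell(u)<\ell(w)$ would contradict the choice of $w$.

Lemma~\ref{lem:square} now gives $\Hom(M_a,M_i)\ne0$ and $\Hom(M_i,M_b)\ne0$. By \eqref{eq:fho},
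\[
i\le a\le b\le i.
\]
Thus $M_i=M_a$ is a string module of dimension less than $\ell(w)$, and its word cannot contain $w^2$. This is a contradiction.
\end{proof}

\begin{ex}
Let $Q$ be the Kronecker quiver with arrows $\alpha,\beta\colon1\to2$, and let $w=\alpha\beta^{-1}$. In the proof, $M_a=S(2)$ and $M_b=S(1)$, so $S(2)$ precedes $S(1)$. A module supported on $w^2$ has $S(2)$ in its socle and $S(1)$ in its top. It would have to come before the former and after the latter.
\end{ex}

\begin{remark}
The same proof excludes these modules from the maximal green sequences of any finite dimensional algebra that has $\Lambda$ as a quotient. One chooses $M_i$ among the terms that are $\Lambda$-modules, and observes that $M_a$ and $M_b$ are $\Lambda$-modules because $B$ is. In particular, the theorem holds for string and band modules over special biserial algebras.
\end{remark}

The deduction of finiteness follows that of \cite[Corollary 4.4]{GS}.

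\begin{cor}\label{cor:domestic}
A domestic string algebra has only finitely many maximal green sequences.
\end{cor}

\begin{proof}
If a valley occurs three times in a string, then by Lemma~\ref{lem:blocks}(a) and (b) the string contains the square of a band. By Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks}(c), only finitely many modules can lie on maximal green sequences. No sequence repeats a term.
\end{proof}

We turn to existence. The method of completing a well-chosen ordering of the simple modules is due to Garver and Serhiyenko. The following criterion isolates what it requires.

\begin{prop}\label{prop:order}
Suppose that the vertices of $Q$ can be numbered $1,\dots,r$ so that every band has a valley at some $a$ and a peak at some $b$ with $a\le b$. Then $\Lambda$ admits a maximal green sequence.
\end{prop}

\begin{proof}
The sequence $S(1),\dots,S(r)$ is weakly FHO. Let $M$ be a nonsimple term of a weakly FHO sequence refining it. If the word of $M$ contained all valleys and peaks of some band, there would be nonzero maps $S(a)\to M$ and $M\to S(b)$ with $a\le b$. Then $M$ would come before $S(a)$ and after $S(b)$, which is impossible. So $M$ is a string module, and by Lemma~\ref{lem:blocks}(a) no valley occurs twice in its word. By Lemma~\ref{lem:blocks}(c), there are finitely many such $M$. Hence there is a longest refinement, and it is complete.
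\end{proof}

\begin{cor}[{\cite[Theorem 4.7 and Corollary 4.8]{GS}}]
A string algebra admits a maximal green sequence if either of the following holds.
\begin{itemize}
\item[(a)] No simple module occurs in the socle of $M(w,\lambda)$ and in the top of $M(u,\mu)$ for inequivalent bands $w$ and $u$.
\item[(b)] Every vertex of $Q$ has degree at most three, where a loop counts twice.
\end{itemize}
\end{cor}

\begin{proof}
In both cases, no vertex carries a valley of one band and a peak of an inequivalent band. In case (b), this is because a valley needs two incoming arrows and a peak two outgoing arrows. Number first the vertices that carry a valley of some band. Let $w$ be a band with a peak at $b$. If $b$ is one of these first vertices, then $w$ itself has a valley at $b$. Otherwise every valley of $w$ is at a vertex $a<b$. So Proposition~\ref{prop:order} applies.
\end{proof}

The last result removes the hypothesis of domesticity from \cite[Theorem 4.9]{GS}. Its proof follows nonzero paths from peaks to valleys, as the proof given there does.

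\begin{thm}\label{thm:gentle}
Every finite dimensional gentle algebra admits a maximal green sequence.
\end{thm}

\begin{proof}
We claim that for every nonempty set $W$ of bands, some vertex carries a valley of a band in $W$ but no peak of a band in $W$. Suppose not. Start at a peak of a band in $W$ and follow the edges of its diagram to a valley, arriving by an arrow $\alpha$. The vertex reached carries a peak of some band in $W$. By (G1), one of the two arrows $\beta$ of this peak satisfies $\alpha\beta\notin I$. Continue along $\beta$ to a valley of that band, and repeat. By (G2), this produces arbitrarily long paths outside $I$, although $\Lambda$ is finite dimensional. The claim follows.

Now number the vertices one at a time. At each step, let $W$ be the set of bands with no valley at a vertex already numbered. If $W$ is nonempty, give the next number to a vertex provided by the claim; this vertex has not been numbered before. Once $W$ is empty, number the remaining vertices arbitrarily.

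Let $w$ be a band, and let $a$ be the smallest vertex at which it has a valley. Then $w$ belonged to $W$ at each of the steps $1,\dots,a$, so it has no peak at any of the vertices $1,\dots,a$. It thus has a peak at some $b>a$, and Proposition~\ref{prop:order} applies.
\end{proof}

\end{document}
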